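# A one-barrier proof of the stability of the bowl soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clutterbuck, Schnürer and Schulze proved that a continuous entire graph asymptotic to the bowl soliton converges uniformly to that soliton under mean curvature flow. We prove this by comparison with one explicit barrier, essentially the soliton plus or minus a Gaussian. The convergence proof uses only calculus and the weak maximum principle. It also gives rates of convergence, and it applies to products of the bowl with Euclidean space.

## 1. Introduction

Let $n\ge2$. Graphical mean curvature flow is the equation
$$
P[u]:=u_t-g^{ij}(Du)\,D_{ij}u=0,\qquad g^{ij}(\xi)=\delta_{ij}-\frac{\xi_i\xi_j}{1+|\xi|^2}.
$$
A *solution* is a function $u\in C^{2,1}(\mathbb R^n\times(0,\infty))\cap C^0(\mathbb R^n\times[0,\infty))$ with $P[u]=0$ for $t>0$. We write $u_0=u(\cdot,0)$. No growth condition is imposed.

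Throughout, $U(x,t)=\psi(|x|)+t$ is the bowl soliton: a smooth, entire, rotationally symmetric, strictly convex solution translating with speed $1$.

**Theorem A** (Clutterbuck–Schnürer–Schulze [CSS, Theorem 1.1]). *Let $u_0:\mathbb R^n\to\mathbb R$ be continuous, with $u_0(x)-U(x,0)\to0$ as $|x|\to\infty$. Then there is a solution with initial value $u_0$ that is smooth for $t>0$. Every solution $u$ with initial value $u_0$ satisfies*
$$\sup_{\mathbb R^n}|u(\cdot,t)-U(\cdot,t)|\to0\qquad(t\to\infty).$$

### Previous work

The convergence proof in [CSS] has four stages:

1. Derive an asymptotic expansion for solutions of the translator ODE.
2. Construct "winglike" translators (translating catenoids) asymptotic to the bowl.
3. Use these as barriers outside a ball. This relies on a gradient estimate and an exterior-domain version of a viscosity comparison theorem of Barles, Biton, Bourgoing and Ley.
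4. Use estimates uniform in time to extract a limit flow as $t\to\infty$, and apply the strong maximum principle to it.

This is the simplest proof of the full theorem that I know of, and recent work still builds on it. De Lima and Ramos [LR] follow the same scheme for horospheres in hyperbolic space, using White's avoidance principle in stage 3. Park [P] treats mean convex perturbations of more general translators. He uses the Bamler–Lai classification of ancient cylindrical flows [BL], and uses the winglike barriers to identify the limit for a bowl with a Euclidean factor.

### What is new

We replace all four stages by a direct proof of the following estimate.

**Theorem B.** *Let $f\in C^2([0,\infty))$ satisfy*
$$
f\ge0,\qquad -\frac1{5n}\le f'\le0,\qquad f''\le\frac{|f'|}{16n^2}.\tag{1}
$$
*If a solution $u$ satisfies $|u_0(x)-U(x,0)|\le f(|x|^2/2)$ for all $x$, then*
$$
|u(x,t)-U(x,t)|\le f\Big(\frac{|x|^2}2+\frac t8\Big)\qquad\text{for all }x\in\mathbb R^n,\ t\ge0 .
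$$

Convergence follows by taking $f$ to be a small constant plus a slowly decaying exponential. The reason behind Theorem B is that, in the variable $s=|x|^2/2$, perturbations of the bowl drift inward with speed at least $1/4$ and have bounded diffusion (Lemma 3).

Sections 2 and 3 prove Theorems A and B. Only the existence of $u$ uses cited results, namely the standard existence and interior regularity theory for graphs. Section 4 gives two by-products that are not needed for Theorem A.

Some ingredients have precedents. Lemma 1 is an elementary ODE bound, for which I claim no novelty. Lemma 2 is the usual comparison with shrinking spheres (cf. [EH], [CM]). Decaying barriers were used for Kähler–Ricci solitons in [CS], and [CSS, Appendix D] notes that adding a constant to those barriers removes the need for a decay rate. Bamler and Lai [BL, Lemma 3.22] construct a supersolution of the *linearized* flow on the bowl that decays exponentially in the height. Our barrier is an explicit nonlinear counterpart that allows arbitrary amplitude.

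## 2. Three lemmas

Write $r=|x|$. For a radial function $v$ and $r>0$,
$$
P[v]=v_t-\frac{v_{rr}}{1+v_r^2}-(n-1)\frac{v_r}r .\tag{2}
$$
Put $\varphi=\psi'$, so that $\varphi(0)=0$ and $\varphi'\ge0$. The equation $P[U]=0$ says that
$$
m:=r-(n-1)\varphi=\frac{r\varphi'}{1+\varphi^2}.\tag{3}
$$

**Lemma 1.** *We have $r/n\le\varphi\le r$ and $0\le m\le1$.*

*Proof.* Since $\varphi'\ge0$, (3) gives $0\le m\le r\varphi'$. The first inequality implies $\varphi\le r$. The second says $(r^{n-1}\varphi)'\ge r^{n-1}$, so $\varphi\ge r/n$. Hence $(n-1)(1+\varphi^2)\ge2(n-1)\varphi\ge n\varphi\ge r$, and
$$
m'=1-\frac{(n-1)(1+\varphi^2)}{r}\,m\le1-m .
$$
As $m(0)=0$, we get $m\le1-e^{-r}$. ∎

**Lemma 2.** *Every solution satisfies, with $\rho=\sqrt{2nt}$,*
$$
|u(x,t)-u_0(x)|\le\rho+\max_{|y-x|\le\rho}|u_0(y)-u_0(x)|.\tag{4}
$$

*Proof.* Fix $(x,t)$ with $t>0$, and set
$$q(y,\tau)=|y-x|^2+\big(u(y,\tau)-u(x,t)\big)^2+2n\tau .$$
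The matrix $g^{ij}(Du)$ is the inverse of $\delta_{ij}+D_iuD_ju$. Since $P[u]=0$,
$$
q_\tau-g^{ij}(Du)D_{ij}q=2n-2g^{ij}(Du)(\delta_{ij}+D_iuD_ju)=0 .
$$
By the weak maximum principle, the minimum of $q$ over $\overline{B_{2\rho}(x)}\times[0,t]$ is attained on the side or the bottom. On the side $q\ge4\rho^2$, whereas $q(x,t)=\rho^2$. So $q(y,0)\le\rho^2$ for some $y$. Then $|y-x|\le\rho$ and $|u_0(y)-u(x,t)|\le\rho$, which gives (4). ∎

The main computation is the following exact identity.

**Lemma 3.** *Let $G(s,t)$ be $C^2$ on $[0,\infty)^2$ with $|G_s|\le\frac1{5n}$, and let $v(x,t)=U(x,t)+G(|x|^2/2,t)$. Then*
$$
P[v]=G_t-a\,G_{ss}-b\,G_s ,
$$
*where $a$ and $b$ are functions, depending on $G$, with $0\le a\le2n^2$ and $\frac14\le b\le n$.*

*Proof.* Put $p=v_r=\varphi+rG_s$. Then $v_{rr}=\varphi'+G_s+r^2G_{ss}$, and (2) becomes
$$
P[v]=G_t-\frac{G_s+r^2G_{ss}}{1+p^2}-(n-1)G_s+\Big[1-(n-1)\frac\varphi r-\frac{\varphi'}{1+p^2}\Big].
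$$
By (3), the bracket equals
$$
\frac mr\Big(1-\frac{1+\varphi^2}{1+p^2}\Big)=\frac{m(p+\varphi)}{1+p^2}\,G_s .
$$
This proves the identity for $r>0$, and by continuity for $r=0$, with
$$
a=\frac{r^2}{1+p^2},\qquad b=n-1+\frac{1-m(p+\varphi)}{1+p^2}.
$$
By Lemma 1, $|rG_s|\le\varphi/5$, so $p\ge\frac45\varphi\ge\frac{4r}{5n}$. Hence $a\le\frac{25}{16}n^2\le2n^2$ and $0\le m(p+\varphi)\le\frac94p$. It follows that $b\le n$ and
$$
b-\frac14\ \ge\ \frac34+\frac{1-\frac94p}{1+p^2}\ =\ \frac{3(p-\frac32)^2+\frac14}{4(1+p^2)}\ >\ 0 .\qquad∎
$$

## 3. Proofs of the theorems

### Proof of Theorem B

Fix $T>0$, a sign $\sigma=\pm1$, and $0<\eta\le\frac1{5n}$. Set
$$
G(s,t)=f\Big(s+\frac t8\Big)+\eta\big(1+s+(n+1)t\big),\qquad v=U+\sigma\,G\Big(\frac{|x|^2}2,t\Big).
$$
Then $|G_s|=|f'+\eta|\le\frac1{5n}$. Lemma 3, applied to $\sigma G$, and (1) give
$$
\sigma P[v]=\Big(b-\frac18\Big)|f'|-af''+\eta(n+1-b)\ \ge\ \frac{|f'|}8-\frac{|f'|}8+\eta=\eta .\tag{5}
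$$

Consider $w=\sigma(u-v)=\sigma(u-U)-G$ on $\mathbb R^n\times[0,T]$. It is negative at $t=0$. Since $|u_0-U(\cdot,0)|\le f(0)$ and $|DU|=\varphi\le|x|$, Lemma 2 gives a constant $C$ with
$$
|u-U|\le C(1+|x|)\qquad\text{on }\mathbb R^n\times[0,T].\tag{6}
$$
On the other hand, $G\ge\eta|x|^2/2$. So $w\to-\infty$ as $|x|\to\infty$, uniformly in $t\in[0,T]$.

If $w$ were positive somewhere, it would therefore attain its maximum at a point with $t>0$. At that point $Du=Dv$, $w_t\ge0$ and $D^2w\le0$, so
$$
0\le w_t-g^{ij}(Du)D_{ij}w=\sigma\big(P[u]-P[v]\big)\le-\eta ,
$$
a contradiction. Thus $\sigma(u-U)\le G$ on $\mathbb R^n\times[0,T]$ for both signs. Let $\eta\to0$ and $T\to\infty$. ∎

### Proof of Theorem A

**Convergence.** Let $M=\sup|u_0-U(\cdot,0)|<\infty$. Given $\varepsilon>0$, choose $R$ such that $|u_0-U(\cdot,0)|\le\varepsilon$ for $|x|\ge R$. Put
$$
f(s)=\varepsilon+2Me^{-\delta s},\qquad\delta=\frac1{R^2+10nM+16n^2}.
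$$
Then $0\le-f'\le2M\delta$ and $f''=\delta|f'|$, so (1) holds. Also $f\ge\varepsilon$ everywhere, and $f(|x|^2/2)\ge2Me^{-1/2}\ge M$ for $|x|\le R$. So Theorem B applies to every solution with initial value $u_0$, and gives
$$
\sup_{\mathbb R^n}|u(\cdot,t)-U(\cdot,t)|\le\varepsilon+2Me^{-\delta t/8}.\tag{7}
$$
Let $t\to\infty$ and then $\varepsilon\to0$.

**Existence.** This part is standard and does not involve the soliton. We use two published facts.

* **(E1)** Every locally Lipschitz function on $\mathbb R^n$ is the initial value of a solution that is smooth for $t>0$ [EH, Theorem 5.1].
* **(E2)** If a family of such solutions is uniformly bounded on each compact subset of $\mathbb R^n\times[0,\infty)$, then its derivatives of each order are uniformly bounded on each compact subset of $\mathbb R^n\times(0,\infty)$. The gradient bound is [CM, Theorem 1]. The higher bounds then follow from the interior estimates of [EH, Section 3].

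Choose smooth functions $u_{0,j}\to u_0$ locally uniformly, and let $u_j$ be solutions given by (E1). By (4), they are uniformly bounded on compact subsets of $\mathbb R^n\times[0,\infty)$. By (E2) and the Arzelà–Ascoli theorem, a subsequence converges in $C^\infty_{\rm loc}(\mathbb R^n\times(0,\infty))$ to a function $u$ with $P[u]=0$. Inequality (4) passes to the limit. It shows that $u$ extends continuously to $t=0$ with value $u_0$. ∎

## 4. Two by-products

The compactness argument of [CSS] gives no rate of convergence, whereas Theorem B does. For example, if $u_0-U(\cdot,0)$ has compact support, we may take $\varepsilon=0$ in (7), and the convergence is exponential. For power decay we obtain the optimal exponent.

**Corollary 4.** *Let $A,\beta>0$. If a solution satisfies $|u_0(x)-U(x,0)|\le A(1+|x|^2)^{-\beta}$, then*
$$
|u(x,t)-U(x,t)|\le C(n,A,\beta)\,(1+|x|^2+t)^{-\beta}.
$$
*The rate $t^{-\beta}$ cannot be improved in general.*

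*Proof.* Take $f(s)=A(1+\delta s)^{-\beta}$, with $0<\delta\le1$ so small that $A\beta\delta\le\frac1{10n}$ and $(\beta+1)\delta\le\frac1{16n^2}$. Then (1) holds, and Theorem B gives the estimate.

For sharpness, let $u$ be a solution with $u_0=U(\cdot,0)+f(|x|^2/2)$. For $0<\eta\le\frac1{10n}$ and $s=|x|^2/2$, put
$$v=U+f(s+nt)-\eta\big(1+s+(n+1)t\big).$$
Since $f'\le0\le f''$, Lemma 3 gives
$$P[v]=(n-b)f'-af''-\eta(n+1-b)\le-\eta .$$
The maximum argument in the proof of Theorem B, applied to $w=v-u$, shows that $u\ge v$. Letting $\eta\to0$ gives $u(0,t)-U(0,t)\ge A(1+\delta nt)^{-\beta}$. ∎

Now regard $U(x,t)$ as a translator on $\mathbb R^n\times\mathbb R^k$ that is independent of $z\in\mathbb R^k$.

**Corollary 5.** *Let $u$ be a solution on $\mathbb R^n\times\mathbb R^k$. Suppose that $u_0(x,z)-U(x,0)$ is bounded and tends to $0$ as $|x|\to\infty$, uniformly in $z$. Then $u-U\to0$ uniformly on $\mathbb R^{n+k}$ as $t\to\infty$.*

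Park [P, Section 1] obtains locally smooth convergence in this setting, assuming in addition that the initial graph is mean convex. He points out that the argument of [CSS] does not directly apply, because the region not controlled by the winglike barriers is noncompact.

*Proof.* It suffices to extend Theorem B to this setting, since (7) then follows as before. Take $T,\sigma,\eta,v$ as in its proof. Inequality (5) is unchanged. Estimate (6) holds uniformly in $z$, by Lemma 2 in dimension $n+k$. So for $t\le T$ the function $\sigma(u-v)$ is bounded above, and it is negative when $t=0$ or $|x|\ge R_1$, for some $R_1$.

For $\mu>0$, put $v_\mu=v+\sigma\mu\sqrt{1+|z|^2}$. On $\{|x|\le R_1,\ t\le T\}$, both $Dv$ and $D^2v$ are bounded, and the added term has first and second derivatives of size $O(\mu)$. Hence $\sigma P[v_\mu]\ge\eta/2$ on this set for small $\mu$.

A positive supremum of $\sigma(u-v_\mu)$ over $\{t\le T\}$ would be attained at a point with $|x|<R_1$ and $t>0$. This gives the same contradiction as before. Let $\mu\to0$, and then $\eta\to0$ and $T\to\infty$. ∎
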